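\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\err}{\mathcal{E}_n}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Optimal Rates for Simultaneous Weighted Coverage\\ in Split Conformal Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weighted coverage, conditional on the validation data, of prediction sets calibrated by quantile regression on $d$ features. Duchi (2025) bounded the error by order $\sqrt{\alpha d\log n/n}+d\log n/n$, simultaneously over bounded nonnegative weights in the span of the features. We remove both logarithms, and we show that the leading term depends only on the weights under consideration: for a $k$-dimensional family, the error is at most of order $\sqrt{\alpha(k+t)/n}+(d+t)/n$ with probability $1-e^{-t}$. Lower bounds match in every parameter, including the mass of the weights. For a finite list of overlapping groups, the leading term is that of Bernstein's inequality, with the optimal constant. The guarantees hold for every distribution and every empirical minimizer.
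\end{abstract}

\section{Introduction and background}

Let $(X_i,Y_i)_{i=1}^n$ be an i.i.d.\ validation sample with empirical distribution $P_n$, and let $(X,Y)$ be a new draw from the same distribution. Given a fixed score function $s:\mc X\times\mc Y\to\R$, write $S_i=s(X_i,Y_i)$ and $S=s(X,Y)$. A split conformal method fits a threshold $\widehat h$ on the sample and reports
\[
\widehat C_n(x)=\{y\in\mc Y\mid s(x,y)\le \widehat h(x)\},
\]
aiming to miss $Y$ with probability $\alpha\in(0,1)$.

\subsection{On weighted coverage}

No informative method attains this level conditionally on $X$ for all distributions~\cite{Vovk,Barber}. Jung et al.~\cite{Jung} and Gibbs, Cherian, and Cand\`es~\cite{GCC23} therefore ask for it after reweighting by members of a class. We take a feature map $\phi:\mc X\to\R^d$, put $h_\theta=\langle\theta,\phi(\cdot)\rangle$, and consider the class $\mc W=\{h_\theta\mid\theta\in\R^d\}$. The $w$-weighted coverage error of the threshold $h_\theta$ is
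\[
\Delta_\theta(w):=\E\big[w(X)\,(\ind{S>h_\theta(X)}-\alpha)\big].
\]
The expectation is over the new point only, so for an estimated $\theta$ this quantity is conditional on $P_n$. The estimator we study is quantile regression: $\widehat h=h_{\widehat\theta}$ for an arbitrary
\begin{equation}\label{eq:qr}
\widehat\theta\in\Theta_n:=\argmin_{\theta\in\R^d}\sum_{i=1}^n\ell_\alpha(h_\theta(X_i)-S_i),
\qquad \ell_\alpha(z)=\alpha z_++(1-\alpha)(-z)_+ .
\end{equation}

\subsection{Sample-conditional guarantees}

Write $b(w)=\sup_x|w(x)|$. The closest earlier result is Duchi's~\cite[Theorem 2]{Duchi}. With probability $1-O(\log n)e^{-t}$, simultaneously for all $w\in\mc W$ with $0\le w\le1$, it gives
\begin{equation}\label{eq:duchi}
\Delta_{\widehat\theta}(w)\le c\left[\sqrt{\alpha\, b(w)\,\E[w(X)]\,\frac{d\log n+t}{n}}+\frac{d\log n+t}{n}\right].
\end{equation}
Theorems 1 and 3 of that paper give related bounds for Euclidean balls of weights and for signed weights. Areces et al.~\cite{Areces} prove a minimax lower bound of order $\sqrt{\alpha(1-\alpha)d/n}$ for binary weights of VC-dimension $d$, and an upper bound of order $\sqrt{d/n}$.

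This leaves two questions. One is whether the logarithm is the price of adapting to $\alpha$ and $\E[w(X)]$. The other is whether $\sqrt{d/n}$ is the right scale when we care about only some of the weights, such as the indicators of $d$ overlapping groups. The answer to both is no. For any $k$-dimensional space $\mc V\subset\mc W$ of bounded functions, Theorem~\ref{thm:subspace} shows that with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:preview}
\Delta_{\widehat\theta}(w)\le c\left[\sqrt{\alpha(1-\alpha)\,b(w)\,\E[w(X)]\,\frac{k+t}{n}}+b(w)\frac{d+t}{n}\right]
\end{equation}
for all nonnegative $w\in\mc V$. Theorem~\ref{thm:lower} shows that every term is necessary. We also obtain the optimal leading constant for groups (Corollary~\ref{cor:groups}) and a bound for arbitrary families of weights (Theorem~\ref{thm:width}).

Bounds with a dimension-free leading term are known in scenario optimization for the unweighted probability of violating a constraint; see Campi and Garatti~\cite{CG}, and Calafiore~\cite{Cal} for exact identities that link different sample sizes. That theory uses the fact that deleting a strictly satisfied constraint leaves the solution unchanged. This fails for~\eqref{eq:qr}, where covered and uncovered points both influence the fit.

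Our argument draws on several existing ideas. Gibbs et al.~\cite{GCC25} identified leave-one-out coverage with the signs of the dual variables, and used this in an asymptotic analysis. We use that these signs satisfy the condition of Szab\'o and Welzl~\cite{SW} for unique sink orientations, which are known to arise from convex programs~\cite{GS} and to correspond to cube tilings (an observation of Schurr; see~\cite{BDW}). The resulting identity is a relative of Privault's Girsanov identities for Poisson processes~\cite{Privault}. Our treatment of non-unique minimizers uses counting in the style of Clarkson and Shor~\cite{CS}.

Throughout, $c<\infty$ denotes a numerical constant whose value may change between appearances.

\section{Sample-conditional coverage for a single weight}

We begin with one fixed weight, since the simultaneous bounds will follow from this case. To treat ties and all minimizers at once, define
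\[
\err(w):=\sup_{\theta\in\Theta_n}\ \inf_{\kappa:\mc X\to[0,1]}
\Big|\Delta_\theta(w)+\E\big[w(X)\kappa(X)\ind{S=h_\theta(X)}\big]\Big|.
\]
For $w\ge0$ we always have $\Delta_{\widehat\theta}(w)\le\err(w)$. If there are \emph{no ties}, meaning that $\P(S=h(X))=0$ for each $h\in\mc W$, then $|\Delta_{\widehat\theta}(w)|\le\err(w)$ for every $w$. A two-sided bound needs a condition of this kind, and distinctness of the scores, as assumed in~\cite{Duchi}, is not quite enough. Indeed, if $S=X$ is uniform on $[0,1]$ and $\phi(x)=(1,x)$, then $\Delta_{\widehat\theta}(1)=-\alpha$ for all $n\ge2$.

For bounded $w\in\mc W$, let the variance proxy $\sigma^2(w)$ be the smallest applicable quantity among
\begin{equation}\label{eq:sigma}
\begin{array}{ll}
\E[w(X)^2] & \text{(always)},\\[2pt]
\alpha(1-\alpha)\,b(w)\,\E|w(X)| & \text{(if $w\ge0$ or $w\le0$)},\\[2pt]
\alpha(1-\alpha)\,b(w)^2 & \text{(if $\mc W$ contains the constants)}.
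\end{array}
\end{equation}
The three cases correspond to Theorems 1, 2, and 3 of~\cite{Duchi}. The number of features enters through
\[
\rho(w):=\sup\Big\{\sum_j|w(x_j)|\ \Big|\ \phi(x_1),\phi(x_2),\ldots\text{ are linearly independent}\Big\}\le d\,b(w),
\]
which we define for every bounded function $w$ on $\mc X$.

\begin{theorem}\label{thm:single}
Let $w\in\mc W$ be bounded and $t>0$. With probability at least $1-c(1+t)e^{-t}$,
\[
\err(w)\le\sqrt{\frac{2\sigma^2(w)\,t}{n}}+c\,\frac{b(w)\,t+\rho(w)}{n}.
\]
\end{theorem}

For the indicator of a group $G$, the quantity $\rho$ equals $d_G:=\dim\operatorname{span}\phi(G)\le d$. A union bound then gives the following.

\begin{corollary}\label{cor:groups}
Let $\mc G$ be a finite collection of groups of positive probability whose indicators belong to $\mc W$. With probability at least $1-c|\mc G|(1+t)e^{-t}$, simultaneously for all $G\in\mc G$,
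\[
\P\big(Y\notin\widehat C_n(X)\mid X\in G,P_n\big)-\alpha
\le\sqrt{\frac{2\alpha(1-\alpha)\,t}{n\,\P(X\in G)}}+c\,\frac{d_G+t}{n\,\P(X\in G)} .
\]
If there are no ties, the absolute value of the left side satisfies the same bound.
\end{corollary}

For $d$ overlapping groups of constant probability, the error is thus $O(\sqrt{\log d/n}+d/n)$, where~\eqref{eq:duchi} gives $O(\sqrt{d\log n/n})$. Overlap affects only the second term. By Theorem~\ref{thm:lower}(c), no threshold procedure improves the constant $2$, even for disjoint groups.

\subsection{Proof of Theorem~\ref{thm:single}: building blocks}

We first reduce to continuous scores. The proof of the next lemma is in Appendix~\ref{app:ties}.

\begin{lemma}\label{lem:ties}
Fix the law of $X$, a family $\mc V$ of bounded weights, and numbers $N(w)$. Suppose that
$\P(\err(w)\le N(w)\text{ for all }w\in\mc V)\ge1-\delta$
whenever the law of $S$ given $X$ has no atoms. Then the same holds for every law of $S$ given $X$.
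\end{lemma}

Because $\sigma$, $b$, and $\rho$ do not involve the scores, \emph{in proving Theorems~\ref{thm:single}--\ref{thm:width} we assume that $S$ given $X$ has no atoms}. Then $\err(w)=\sup_{\theta\in\Theta_n}|\Delta_\theta(w)|$.

Extend the sample to an infinite i.i.d.\ sequence, and let $r_i(\theta)=S_i-h_\theta(X_i)$. For a finite index set $A$, the problem~\eqref{eq:qr} on the data in $A$ is a linear program that is bounded below. Let $\theta_A$ be its solution of minimum Euclidean norm, and write $\theta_m=\theta_{[m]}$, where $[m]=\{1,\ldots,m\}$. The following hold almost surely.
\begin{itemize}
\item[(G1)] $r_i(\theta_A)\ne0$ whenever $i\notin A$.
\item[(G2)] For every $\theta$, the vectors $\phi(X_i)$ with $r_i(\theta)=0$ are linearly independent.
\end{itemize}
Indeed, a failure of either forces some $S_i$ to equal one of countably many functions of the covariates and the other scores. For any index $i$, in $A$ or not, define the leave-one-out miscoverage indicator
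\[
\chi_i(A):=\ind{r_i(\theta_{A\setminus\{i\}})>0}.
\]
Call $\eta_i\in[-\alpha,1-\alpha]$ a \emph{multiplier at $\theta$} if it equals $1-\alpha$ when $r_i(\theta)>0$ and $-\alpha$ when $r_i(\theta)<0$. The subgradients of the loss $L_A$ of the data in $A$ are exactly the vectors $-\sum_{i\in A}\eta_i\phi(X_i)$ formed from such multipliers.

\begin{lemma}\label{lem:signs}
Almost surely, the following hold for all finite $A$ and $B$.
\begin{itemize}
\item[(i)] If $i\in A$ and $r_i(\theta_A)\ne0$, then $\chi_i(A)=\ind{r_i(\theta_A)>0}$.
\item[(ii)] If $A\neq B$, then $\chi_i(A)=\chi_i(B)$ for some $i\in A\triangle B$.
\end{itemize}
\end{lemma}

\begin{proof}
As $L_A$ is polyhedral, the normal cone to its set of minimizers at $\theta_A$ is $\R_+\partial L_A(\theta_A)$. This cone contains $-\theta_A$. The convex set $\partial L_A(\theta_A)$ contains $0$, and so it contains $-\epsilon\theta_A$ for all small $\epsilon>0$ (cf.~\cite{MM}). Fix $A\ne B$ and an $\epsilon$ that works for both. There are then multipliers $\eta^A$ at $\theta_A$, extended by zero outside $A$, with $\sum_i\eta_i^A\phi(X_i)=\epsilon\theta_A$, and likewise for $B$. Writing $r_i^A=r_i(\theta_A)$, we obtain
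\[
\sum_i(\eta_i^A-\eta_i^B)(r_i^A-r_i^B)=-\epsilon\|\theta_A-\theta_B\|_2^2 .
\]
The terms with $i\in A\cap B$ are nonnegative. Hence
\begin{equation}\label{eq:cross}
\sum_{i\in A\setminus B}\eta_i^Ar_i^B+\sum_{i\in B\setminus A}\eta_i^Br_i^A
\ \ge\ \epsilon\|\theta_A-\theta_B\|_2^2+\sum_{i\in A\setminus B}\eta_i^Ar_i^A+\sum_{i\in B\setminus A}\eta_i^Br_i^B .
\end{equation}
Every term on the right is nonnegative. If $\theta_A\ne\theta_B$, the first is positive. Otherwise (G1) shows that all the summands are positive. So the left side of~\eqref{eq:cross} is positive.

Taking $B=A\setminus\{i\}$ gives $\eta_i^Ar_i^{A\setminus\{i\}}>0$. Thus $\chi_i(A)=\ind{\eta_i^A>0}$ for $i\in A$, which implies (i). For general $B$, some summand on the left of~\eqref{eq:cross} is positive, and its index satisfies (ii).
\end{proof}

Part (i) controls the leave-one-out errors deterministically, at every sample size.

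\begin{lemma}\label{lem:insample}
Let $w\in\mc W$ be bounded. There is a function $v$ with $0\le v\le b(w)^2$ and $\E[v(X)]=\sigma^2(w)$ such that the following holds almost surely for every $m$. With $g_i=w(X_i)(\chi_i([m])-\alpha)$, $R_m(w)=\sum_{i\le m}g_i$, and $V_m=\sum_{i\le m}v(X_i)$,
\[
|R_m(w)|\le\rho(w)\qquad\text{and}\qquad\sum_{i\le m}g_i^2\le V_m+b(w)\rho(w).
\]
\end{lemma}

\begin{proof}
Choose multipliers at $\theta_m$ with $\sum_i\eta_i\phi(X_i)=0$. By Lemma~\ref{lem:signs}(i), $g_i=w(X_i)\eta_i$ unless $r_i(\theta_m)=0$. At the remaining indices, $|g_i-w(X_i)\eta_i|\le|w(X_i)|$ and $g_i^2\le b(w)|w(X_i)|$, and by (G2) these values $|w(X_i)|$ sum to at most $\rho(w)$. Since $\sum_iw(X_i)\eta_i=0$, the first claim follows.

For the second claim it remains to arrange that $\sum_iw(X_i)^2\eta_i^2\le V_m$. In the first case of~\eqref{eq:sigma}, take $v=w^2$. In the other two, take $v=\alpha(1-\alpha)\bar w$, with $\bar w=b(w)|w|$ and $\bar w=b(w)^2$ respectively. Then $w^2\le\bar w\in\mc W$. The bound follows from $\eta_i^2\le\alpha(1-\alpha)+(1-2\alpha)\eta_i$ and $\sum_i\bar w(X_i)\eta_i=0$.
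\end{proof}

Part (ii) links leave-one-out errors to population errors. For bounded $f:\mc X\times\{0,1\}\to\R$, define
\[
a^{(m)}:=\big(f(X_i,\chi_i([m]))\big)_{i\le m},
\qquad
F_m:=\E\big[f(X,\ind{S>h_{\theta_m}(X)})\mid\theta_m\big].
\]
Let $e_j$ be the $j$th elementary symmetric polynomial, with $e_0=1$.

\begin{lemma}\label{lem:identity}
For every $m\ge0$ and $\mu\in\R$,
\begin{equation}\label{eq:identity}
\sum_{j\ge0}\frac{\mu^j\,m!}{(m+j)!}\,\E\Big[e_j(a^{(m+j)})\exp(-\mu F_{m+j})\Big]=1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $l\ge1$ and $I=\{m+1,\ldots,m+l\}$. For $J\subset I$, write $\chi_i^J=\chi_i([m]\cup J)$ and $f_i^J=f(X_i,\chi_i^J)$, and consider the subcube
\[
\big\{\xi\in\{0,1\}^{I\times\{0,1\}}\ \big|\ \xi_{i,\chi_i^J}=\ind{i\in J}\text{ for all }i\in I\big\}.
\]
By Lemma~\ref{lem:signs}(ii), these $2^l$ subcubes are disjoint. Each has $2^l$ elements, so they partition the cube. Give coordinate $(i,z)$ the signed measure with mass $yf(X_i,z)$ at $1$ and mass $1-yf(X_i,z)$ at $0$. Summing the product measure over the partition gives
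\[
\sum_{J\subset I}\ \prod_{i\in J}yf_i^J\prod_{i\in I\setminus J}(1-yf_i^J)=1\qquad\text{for all }y\in\R .
\]
The coefficient of $y^l$ must vanish, that is, $\sum_J(-1)^{l-|J|}\prod_{i\in I}f_i^J=0$.

Now take expectations. Given the data in $[m]\cup J$, the factors with $i\in J$ are fixed, while the others are independent evaluations of the fit at new points. By exchangeability,
\[
\sum_{j=0}^l\binom lj\binom{m+j}{j}^{-1}\E\Big[e_j(a^{(m+j)})(-F_{m+j})^{l-j}\Big]=0 .
\]
For $l=0$ the left side equals $1$. Multiply by $\mu^l/l!$ and sum over $l\ge0$. The double series converges absolutely because $|e_j(a^{(m+j)})|\le\binom{m+j}{j}\|f\|_\infty^j$, and rearranging it gives~\eqref{eq:identity}.
\end{proof}

The identity mixes sample sizes, and its terms may have either sign. To isolate the sample size $n$, we will choose $f$ so that the negative terms are geometrically small. The next lemma, proved in Appendix~\ref{app:symmetric}, gives a sufficient condition.

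\begin{lemma}\label{lem:symmetric}
If $a\in\R^m$ satisfies $\|a\|_\infty\le\frac1{100}$ and $\sum_ia_i\ge250\sum_ia_i^2$, then $e_j(a)\ge-6^{-j}$ for all $j\ge1$.
\end{lemma}

\begin{lemma}\label{lem:fixed}
Suppose that $|f|\le\frac1{100}$ and that, for every $m\ge n/2$, the vector $a^{(m)}$ almost surely satisfies the hypotheses of Lemma~\ref{lem:symmetric}. Then for $0\le q<1$,
\[
\E\Big[\exp(-nF_n)\prod_{i=1}^n\big(1+qa_i^{(n)}\big)\Big]\le\frac4{1-q}.
\]
\end{lemma}

\begin{proof}
Let $H=\sup_{m\ge n/2}\E[\exp(-nF_m)]$, which is finite. Apply~\eqref{eq:identity} with $\mu=n$ and $m\ge n/2$, so that the $j$th coefficient is at most $2^j$. Moving the negative parts to the right side shows that for every $j\ge0$,
\[
\frac{n^jm!}{(m+j)!}\,\E\Big[e_j(a^{(m+j)})_+\exp(-nF_{m+j})\Big]\le1+H\sum_{l\ge1}3^{-l}=1+\frac H2 .
\]
The case $j=0$ gives $H\le1+H/2$, so $H\le2$. For $j\le n/2$, take $m=n-j$. The coefficient is then at least $1$, and so $\E[e_j(a^{(n)})_+\exp(-nF_n)]\le2$. The remaining polynomials satisfy $\sum_{j>n/2}|e_j(a^{(n)})|\le2^n100^{-n/2}\le1$. Since the product in the lemma equals $\sum_jq^je_j(a^{(n)})$, the expectation is at most $2/(1-q)+2$.
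\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}: the minimum-norm solution}

Define $M_n(w):=n\Delta_{\theta_n}(w)-R_n(w)$, which is linear in $w$.

\begin{proposition}\label{prop:mgf}
Let $w\in\mc W$ be bounded and nonzero, write $\sigma,b,\rho$ for $\sigma(w),b(w),\rho(w)$, and assume $\rho\le nb$. Then for $0\le\lambda\le1/(cb)$,
\[
\E\big[e^{\lambda M_n(w)}\big]\le c\,(1+\lambda^2n\sigma^2+\lambda\rho)\exp\Big(\frac{1+c\lambda b}{2}\lambda^2n\sigma^2+c\lambda^2b\rho\Big).
\]
\end{proposition}

\begin{proof}
By homogeneity take $b=1$. Let $K=1000$ and $0<\lambda\le10^{-4}$. With $v$ from Lemma~\ref{lem:insample}, set
\[
f(x,z)=-\lambda w(x)(z-\alpha)+K\lambda^2v(x)+\frac{4\lambda\rho}{n},
\]
so that $|f|\le6\lambda$. Let $T_m$ and $Q_m$ be the sum and the sum of squares of the entries of $a^{(m)}$. For $m\ge n/2$ we have $\rho\le2\rho m/n$, and Lemma~\ref{lem:insample} gives
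\begin{align*}
T_m&=-\lambda R_m+K\lambda^2V_m+4\lambda\rho\tfrac mn\ \ge\ K\lambda^2V_m+2\lambda\rho\tfrac mn,\\
Q_m&\le3\lambda^2(V_m+\rho)+3K^2\lambda^4V_m+48\lambda^2\rho\tfrac mn\ \le\ 4\lambda^2V_m+54\lambda^2\rho\tfrac mn .
\end{align*}
Thus $T_m\ge250Q_m$, and Lemma~\ref{lem:fixed} applies.

At $m=n$ we bound the squares more carefully. Write $a_i^{(n)}=\lambda(y_i+4\rho/n)$, where $y_i=-g_i+K\lambda v(X_i)$. Then $|y_i|\le2$, and the triangle inequality gives $\sum_iy_i^2\le(1+K\lambda)^2(V_n+\rho)$. Hence $Q_n\le\lambda^2[(1+K\lambda)^2(V_n+\rho)+32\rho]$. The inequality
\begin{equation}\label{eq:log}
\log(1+x)\ge x-\tfrac12(1+2|x|)x^2\qquad\text{for }|x|\le\tfrac12
\end{equation}
now yields
\[
\sum_i\log(1+qa_i^{(n)})\ge qT_n-\gamma\lambda^2V_n-c\lambda^2\rho,
\qquad\gamma:=\tfrac12(1+12\lambda)(1+K\lambda)^2\le1 .
\]

Put $W=V_n-n\sigma^2$, $D=1+K\lambda^2n\sigma^2+5\lambda\rho$, and $q=1-1/D$. Because $nF_n=-\lambda n\Delta_{\theta_n}(w)+K\lambda^2n\sigma^2+4\lambda\rho$, we have
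\[
qT_n-nF_n=\lambda M_n+qK\lambda^2W-\frac{-\lambda R_n+K\lambda^2n\sigma^2+4\lambda\rho}{D}
\ \ge\ \lambda M_n+qK\lambda^2W-1 .
\]
With the constant $\beta=qK-\gamma\in[-K,K]$, Lemma~\ref{lem:fixed} therefore gives
\[
\E\big[e^{\lambda M_n+\beta\lambda^2W}\big]\le4eD\exp(\gamma\lambda^2n\sigma^2+c\lambda^2\rho).
\]

It remains to remove $W$. This is a sum of $n$ independent centered variables, each bounded by $1$ and with variance at most $\sigma^2$. As $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E[e^{-\beta\lambda W}]\le\exp(K^2\lambda^2n\sigma^2)$. For $\lambda'=\lambda/(1+\lambda)$, H\"older's inequality gives
\[
\E[e^{\lambda'M_n}]\le\E\big[e^{\lambda M_n+\beta\lambda^2W}\big]^{\frac1{1+\lambda}}\,\E\big[e^{-\beta\lambda W}\big]^{\frac\lambda{1+\lambda}}
\le4eD\exp\big((\gamma+K^2\lambda)\lambda^2n\sigma^2+c\lambda^2\rho\big).
\]
Since $\gamma\le\frac12+c\lambda$ and $\lambda\le\lambda'(1+2\lambda')$, this is the claim at $\lambda'$.
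\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}: arbitrary minimizers}

A different element of $\Theta_n$ need not have the sign structure of Lemma~\ref{lem:signs}. However, we can approximate it by the minimum-norm solution of a slightly larger sample.

\begin{lemma}\label{lem:all}
Let $\omega:\mc X\to\R_+$ be bounded. Let $\Psi:\R^d\to\R$ be measurable and satisfy
\[
\Psi(\theta)-\Psi(\theta')\le D_\omega(\theta,\theta'):=\E\big[\omega(X)\ind{(S-h_\theta(X))(S-h_{\theta'}(X))<0}\big]
\]
for all $\theta,\theta'$. Then
\[
\E\Big[\sup_{\theta\in\Theta_n}e^{\Psi(\theta)}\Big]\le e^{\rho(\omega)/n}\sup_{m\ge n}\E\big[e^{\Psi(\theta_m)}\big].
\]
\end{lemma}

\begin{proof}
Fix the sample and $\theta\in\Theta_n$. Let $P$ be the law of $(X,S)$, and let $\Pi$ be a Poisson process with the finite intensity $\omega(x)P(dx,ds)$. For $z=(x,s)$ write $r_z(\theta)=s-h_\theta(x)$. The polyhedron
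\[
\mc C=\{\vartheta\in\Theta_n\mid r_z(\theta)r_z(\vartheta)\ge0\text{ for all }z\in\Pi\}
\]
contains $\theta$. Let $\theta'$ be its minimum-norm point, and let $J=\{z\in\Pi\mid r_z(\theta')=0\}$.

The nonempty set $\mc C_J=\{\vartheta\in\Theta_n\mid r_z(\vartheta)=0\text{ for all }z\in J\}$ is the solution set for the sample augmented by $J$, because its points minimize the old loss and make the added losses vanish. Near $\theta'$, it is contained in $\mc C$. So $\theta'$ minimizes the norm over $\mc C_J$ locally, and hence globally.

Thus at least one subset $J\subset\Pi$ has both of the following properties. The minimum-norm solution $\theta'$ for the sample augmented by $J$ interpolates $J$, and no $z\in\Pi\setminus J$ has $r_z(\theta)r_z(\theta')<0$. We count such subsets with the Mecke formula~\cite[Theorem 4.4]{LP}, which states that for $g\ge0$,
\[
\E\sum_{J\subset\Pi,\,|J|=j}g(J,\Pi\setminus J)=\frac1{j!}\int\E\big[g(\{z_1,\ldots,z_j\},\Pi)\big]\prod_{i=1}^j\omega(x_i)P(dz_i).
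\]
With $y_i^{(m)}=\omega(X_i)\ind{r_i(\theta_m)=0}$, this gives
\[
1\le\sum_{j\ge0}\frac1{j!}\,\E\Big[e^{-D_\omega(\theta,\theta_{n+j})}\prod_{i=n+1}^{n+j}y_i^{(n+j)}\ \Big|\ P_n\Big].
\]
Multiply by $e^{\Psi(\theta)}$ and use $\Psi(\theta)-D_\omega(\theta,\theta_{n+j})\le\Psi(\theta_{n+j})$. The resulting upper bound does not involve $\theta$. Taking the supremum over $\theta$, then expectations, and using exchangeability,
\[
\E\Big[\sup_{\theta\in\Theta_n}e^{\Psi(\theta)}\Big]\le\sum_{j\ge0}\frac1{j!}\binom{n+j}{j}^{-1}\E\Big[e_j(y^{(n+j)})\,e^{\Psi(\theta_{n+j})}\Big].
\]
By (G2), $e_j(y^{(n+j)})\le\rho(\omega)^j/j!$. Since $\binom{n+j}{j}\ge n^j/j!$, the lemma follows.
\end{proof}

We can now prove the theorem. We may assume $w\ne0$ and $\rho\le nb$, because $\err(w)\le b$. Let $0<\lambda\le1/(cb)$, and for $m\ge n$ put $\lambda_m=\lambda n/m\le\lambda$. Then
\[
\lambda n\Delta_{\theta_m}(w)\le\lambda_mM_m(w)+\lambda\rho
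\qquad\text{and}\qquad\lambda_m^2m\le\lambda^2n .
\]
Apply Proposition~\ref{prop:mgf} at each sample size $m$, and then Lemma~\ref{lem:all} with $\Psi(\theta)=\lambda n\Delta_\theta(w)$ and $\omega=\lambda n|w|$. This gives
\[
\E\Big[\sup_{\theta\in\Theta_n}e^{\lambda n\Delta_\theta(w)}\Big]\le c\,(1+\lambda^2n\sigma^2)\exp\Big(\frac{1+c\lambda b}2\lambda^2n\sigma^2+c\lambda\rho\Big).
\]
Choose $\lambda=\min\{\sqrt{2t/(n\sigma^2)},1/(cb)\}$, so that $\lambda^2n\sigma^2\le2t$. By Markov's inequality, with probability at least $1-c(1+t)e^{-t}$,
\[
\sup_{\theta\in\Theta_n}\Delta_\theta(w)\le\frac t{\lambda n}+\frac{\lambda\sigma^2}2+cb\lambda^2\sigma^2+\frac{c\rho}n
\le\sqrt{\frac{2\sigma^2t}n}+c\,\frac{bt+\rho}n .
\]
The same bound for $-w$ completes the proof. \qed

\section{Simultaneous bounds and their optimality}

We turn to families of weights. The first result is our main theorem.

\begin{theorem}\label{thm:subspace}
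Let $\mc V\subset\mc W$ be a linear space of bounded functions of dimension $k\ge1$, and let $t\ge0$. With probability at least $1-e^{-t}$, simultaneously for all $w\in\mc V$,
\[
\err(w)\le c\left[\sigma(w)\sqrt{\frac{k+t}n}+\frac{b(w)(k+t)+\rho(w)}n\right].
\]
\end{theorem}

The second term is at most $2b(w)(d+t)/n$, which gives~\eqref{eq:preview}. Taking $\mc V$ to be all bounded members of $\mc W$ improves Theorems 2 and 3 of~\cite{Duchi}: $d\log n$ becomes $d$ in both terms, and the factor $\log n$ disappears from the failure probability.

A family can span $\mc W$ and still be small. To measure this, let $\mathbb G$ be the centered Gaussian process with covariance $\E[\mathbb G(w)\mathbb G(w')]=\E[w(X)w'(X)]$.

\begin{theorem}\label{thm:width}
Let $\mc V\subset\mc W$ satisfy $b=\sup_{w\in\mc V}b(w)<\infty$. Put $\tau^2=\sup_{w\in\mc V}\E[w(X)^2]$ and $\Gamma=\E[\sup_{w\in\mc V}|\mathbb G(w)|]$. For $t\ge0$, with probability at least $1-e^{-t}$,
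\[
\sup_{w\in\mc V}\err(w)\le c\left[\frac{\Gamma+\tau\sqrt t}{\sqrt n}+b\,\frac{d+t}n\right].
\]
\end{theorem}

For example, suppose $\|\phi(x)\|_2\le b_\phi$ and $\mc V=\{h_u\mid\|u\|_2\le1\}$. Then $b$, $\tau$, and $\Gamma$ are all at most $b_\phi$, and the bound becomes
\[
c\,b_\phi\left[\sqrt{\frac{1+t}n}+\frac{d+t}n\right].
\]
In this setting, Theorem 1 of~\cite{Duchi} has leading term $b_\phi\sqrt{(d/n)\log(n/d)}$.

For the lower bounds, take $\mc X=\{0,\ldots,d\}$, $\phi(x)=(\ind{x=j})_{j=1}^d$, and $s(x,y)=y$. A \emph{threshold procedure} is any map from the sample to a function $\widehat h:\mc X\to[-\infty,\infty]$, and we write $\Delta(w)$ for its coverage error. Part (a) below is a version of the lower bound of Areces et al.~\cite{Areces} that also tracks the confidence level and the mass of the weights.

\begin{theorem}\label{thm:lower}
Let $\alpha\le\frac12$, $1\le k\le d$, $0<p\le1$, and $t\ge4$. There is a numerical constant $c'>0$ such that the following hold, with distributions under which $S$ has a density given $X$.
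\begin{itemize}
\item[(a)] For every threshold procedure there is a distribution with $\P(1\le X\le k)=p$ such that, with probability greater than $e^{-t}$,
\[
\max_{G\subset[k]}|\Delta(\mathbf 1_G)|\ge c'\min\Big\{\alpha p,\sqrt{\alpha p(k+t)/n}\Big\}.
\]
\item[(b)] There is a distribution with $\P(X\ne0)\le p$ such that, with probability greater than $e^{-t}$, minimum-norm quantile regression has $\Delta(\mathbf 1_{[d]})\ge c'\min\{p,(d+t)/n\}$.
\item[(c)] Fix $\epsilon\in(0,1)$, and let $d\to\infty$ with $n\alpha/(d\log d)\to\infty$. For any threshold procedures there are distributions with $X$ uniform on $[d]$ such that, with probability tending to $1$,
\[
\max_{j\in[d]}\big|\P(S>\widehat h(X)\mid X=j,P_n)-\alpha\big|\ge(1-\epsilon)\sqrt{\frac{2\alpha(1-\alpha)\,d\log d}n}.
\]
\end{itemize}
\end{theorem}

Theorems~\ref{thm:subspace} and~\ref{thm:lower} together determine the worst-case error of quantile regression.

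\begin{corollary}\label{cor:rate}
Let $\alpha\le\frac12$, $1\le k\le d$, $0<p\le1$, $t\ge4$, and $n\ge1$. Consider the $(1-e^{-t})$-quantile of
$\sup\{\err(w)\mid w\in\mc V,\ 0\le w\le1,\ \E[w(X)]\le p\}$.
Its supremum over distributions, $d$-dimensional feature maps, and $k$-dimensional spaces $\mc V\subset\mc W$ of bounded functions is within numerical constants of
\[
\min\left\{p,\ \sqrt{\frac{\alpha p(k+t)}n}+\frac{d+t}n\right\}.
\]
\end{corollary}

The upper bound uses Theorem~\ref{thm:subspace} and $\err(w)\le\E[w(X)]$. For the lower bound, combine (a) and (b) when $n\alpha p\ge k+t$. Otherwise the square root is at most $(d+t)/n$, and (b) alone suffices.

When $k=d$, part (a) also shows that quantile regression is minimax rate optimal among all threshold procedures whenever $n\alpha p\ge d+t$. For smaller $n$, the trivial set $\widehat C_n=\mc Y$ is already rate optimal. Part (c) matches Corollary~\ref{cor:groups} with $t=\log d+2\log\log d$, including the constant.

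\subsection{Proof of Theorem~\ref{thm:subspace}}

A peeling argument over the values of $\sigma(w)$ would bring back a logarithm. We avoid it by placing a net in the dual space. Let $t'=C(k+t)$ for a large numerical constant $C$, and let $N(w)$ be the bound of Theorem~\ref{thm:single} at level $t'$. The set $\mc T=\{w/N(w)\mid w\in\mc V\setminus\{0\}\}$ is bounded and spans $\mc V$. Therefore $\|\Lambda\|=\sup_{u\in\mc T}|\Lambda(u)|$ is a norm on the dual of $\mc V$.

The unit sphere of this norm has a $\frac14$-net with at most $9^k$ points. For each point $\Lambda'$ of the net, choose $u\in\mc T$ with $|\Lambda'(u)|\ge\frac34$, and let $\mc T_0$ collect these choices. Every linear functional $\Lambda$ then satisfies
\begin{equation}\label{eq:net}
\sup_{u\in\mc T}|\Lambda(u)|\le2\max_{u\in\mc T_0}|\Lambda(u)|.
\end{equation}
By homogeneity, $N(u)=1$ on $\mc T$. Theorem~\ref{thm:single} gives $\err(u)\le1$ for all $u\in\mc T_0$, except with probability $9^kc(1+t')e^{-t'}\le e^{-t}$. On this event, apply~\eqref{eq:net} to $\Lambda=\Delta_\theta$ for each $\theta\in\Theta_n$. We obtain $\err(w)\le2N(w)$ for all $w\in\mc V$. \qed

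\subsection{Proof of Theorem~\ref{thm:width}}

We may assume $d\le n$. Let $\psi(\theta)=\sup_{w\in\mc V}|\Delta_\theta(w)|$. We first show that for $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:width}
\psi(\theta_n)\le c\left[\frac{\Gamma+\tau\sqrt t}{\sqrt n}+b\frac{d+t}n\right].
\end{equation}
For $t\ge d$ this follows from Theorem~\ref{thm:subspace}, so suppose $t<d$. Write $\|u\|^2=\E[u(X)^2]$. By the majorizing measure theorem~\cite[Chapter 2]{Tal}, there are maps $\pi_j:\mc V\to\mc V$, each taking at most $2^{2^j}$ values, with
\begin{equation}\label{eq:mm}
\sup_{w\in\mc V}\sum_{j\ge0}2^{j/2}\|w-\pi_jw\|\le c\,\Gamma .
\end{equation}
Let $j_0=\lceil\log_2t\rceil$ and $j_1=\lceil\log_2d\rceil$. Then $\pi_{j_1}w$ is the sum of the links $u_{j_0}=\pi_{j_0}w$ and $u_j=\pi_jw-\pi_{j-1}w$ for $j_0<j\le j_1$. At level $j$ there are at most $2^{2^{j+1}}$ possible links. Each link $u$ has $b(u)\le2b$, $\rho(u)\le2bd$, and $\sigma(u)\le\|u\|$.

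We chain the centered process $M_n$, so that the bias $bd$ is paid only once. For $z\ge1$,
\[
1+\lambda^2n\sigma^2+\lambda\rho\le z\exp(\lambda^2n\sigma^2+\lambda\rho/z).
\]
Proposition~\ref{prop:mgf} and a Chernoff bound thus show that each link satisfies, with probability at least $1-cze^{-z}$,
\[
|M_n(u)|\le c\Big[\|u\|\sqrt{nz}+b\Big(\sqrt{dz}+z+\frac dz\Big)\Big].
\]
Use $z=C2^j$ at level $j$. For a large numerical $C$, all these inequalities hold with probability at least $1-\frac12e^{-t}$. Sum them using~\eqref{eq:mm} and $\sum_{0\le j\le j_1}(\sqrt{d2^j}+2^j+d2^{-j})\le cd$. Together with $|R_n(\pi_{j_1}w)|\le bd$, this gives
\[
n|\Delta_{\theta_n}(\pi_{j_1}w)|\le c\big[\sqrt n(\Gamma+\tau\sqrt t)+bd\big]\qquad\text{for all }w\in\mc V .
\]
The remainders satisfy $\sqrt d\,\|w-\pi_{j_1}w\|\le c\Gamma$. By Theorem~\ref{thm:subspace}, applied to all bounded members of $\mc W$, their errors are at most $c[\Gamma/\sqrt n+bd/n]$ with probability at least $1-\frac12e^{-t}$. This proves~\eqref{eq:width}.

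The right side of~\eqref{eq:width} decreases in $n$, so it also bounds $\psi(\theta_m)$, with the same probability, for each $m\ge n$. Integrating this tail bound gives
\[
\log\E\big[e^{\lambda n\psi(\theta_m)}\big]\le c\big[1+\lambda\sqrt n\,\Gamma+\lambda bd+\lambda^2n\tau^2\big]\qquad\text{for }0\le\lambda\le1/(cb).
\]
By Lemma~\ref{lem:all} with $\Psi=\lambda n\psi$ and $\omega\equiv\lambda nb$, the same inequality holds for $\sup_{\theta\in\Theta_n}\psi(\theta)$, with a larger $c$. Markov's inequality with $\lambda=\min\{\sqrt{(1+t)/(n\tau^2)},1/(cb)\}$ finishes the proof, since $\tau\le c\Gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Parts (a) and (c) use the same testing problem. Fix $0<\delta\le\alpha/2$ and draw independent uniform signs $\zeta_j$. Given $X=j$, let $S$ be uniform on $[1,2]$ with probability $\alpha+\zeta_j\delta$, and uniform on $[0,1]$ otherwise. Call group $j$ \emph{wrong} if $\zeta_j=1$ and $\widehat h(j)\le1$, or if $\zeta_j=-1$ and $\widehat h(j)>1$. The miscoverage of a wrong group differs from $\alpha$ by at least $\delta$. It suffices to bound probabilities averaged over $\zeta$.

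Let $N_j$ be the number of observations in group $j$. Given the data, the signs are independent. Group $j$ is wrong with probability at least the smaller posterior probability of $\zeta_j$, which depends only on the data in that group. Given the counts, the indicators of being wrong therefore dominate independent Bernoulli variables with means $q(N_j)$, where $q(m)$ is the Bayes error from $m$ observations. Explicitly,
\[
q(m)=\tfrac12\E\Big[\min_{\pm}\prod_{i\le m}(1\pm\xi_i)\Big],
\qquad\xi_i=\frac{\delta(B_i-\alpha)}{\alpha(1-\alpha)},
\]
for independent Bernoulli$(\alpha)$ variables $B_i$. By~\eqref{eq:log}, the logarithm of the minimum is at least $-|\sum_i\xi_i|-(\frac12+\frac\delta\alpha)\sum_i\xi_i^2$. Jensen's inequality gives
\begin{equation}\label{eq:bayes}
q(m)\ge\tfrac12\exp\Big(-\sqrt y-\Big(\frac12+\frac\delta\alpha\Big)y\Big),
\qquad y=\frac{m\delta^2}{\alpha(1-\alpha)} .
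\end{equation}

\emph{Part (a).} Give each $j\in[k]$ mass $p/k$, put the remaining mass at $0$, and set $\delta=\min\{\frac\alpha2,\frac1{16}\sqrt{\alpha(k+t)/(np)}\}$. With probability at least $\frac12$ we have $\sum_{j\in[k]}N_j\le2np$. We can then select $\lceil k/2\rceil$ groups with $N_j\le4np/k$. For these groups $y\le\frac1{16}\max\{1,t/k\}$, and so $q(N_j)\ge\frac12\exp(-\frac5{16}\max\{1,t/k\})$.

If $t\le k$, then $q(N_j)\ge\frac13$, so at least a sixth of the selected groups are wrong with conditional probability at least $\frac15$. If $t>k$, all of them are wrong with conditional probability at least $2^{-(t+1)/2}e^{-5t/16}$. As $t\ge4$, in both cases at least $k/12$ groups are wrong with probability greater than $e^{-t}$. At least half of them err in the same direction, and their union $G$ has $|\Delta(\mathbf 1_G)|\ge p\delta/24$.

\emph{Part (b).} Spread mass $p'=\min\{p,\frac12,\frac{d+t}{32n}\}$ evenly over $[d]$, put the rest at $0$, and let $S$ be uniform on $[1,2]$ independently of $X$. On a group with no observations, the minimum-norm threshold is $0$ and the miscoverage is $1$. If $t\ge d$, all groups in $[d]$ are empty with probability $(1-p')^n\ge e^{-t/8}$. If $t<d$, then with probability at least $\frac12$ at most $2np'\le d/8$ of them are occupied. In both cases $\Delta(\mathbf 1_{[d]})\ge(\frac78-\alpha)p'\ge\frac38p'$.

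\emph{Part (c).} Let $\delta$ be the claimed lower bound, so that $\delta/\alpha\to0$. At least $\epsilon d/2$ groups have $N_j\le(1+\epsilon)n/d$, and for them $y\le2(1-\epsilon)\log d$. By~\eqref{eq:bayes}, $q(N_j)\ge d^{-1+\epsilon-o(1)}$. The probability that no group is wrong is thus at most $\exp(-d^{\epsilon-o(1)})$, which tends to $0$. \qed

\section{Conclusion and discussion}

The sample-conditional error of quantile regression has two parts. One is a sampling fluctuation governed by the weights for which we want coverage, however many features were fitted. The other is an overfitting bias, controlled by the weight that the interpolated points can carry. Corollary~\ref{cor:rate} shows that these two parts account for the worst case exactly, up to constants.

Some refinements remain. Our constants, apart from the leading one in Theorem~\ref{thm:single}, are large, and we do not know whether the factor $1+t$ in that theorem can be removed while keeping the constant $2$. Theorem~\ref{thm:width} does not track $\alpha$. Finally, the lower bound of order $d/n$ concerns quantile regression itself, so it leaves room for corrected procedures such as those proposed in~\cite{Bai,Duchi,GCC25}.

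\appendix

\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:ties}}\label{app:ties}

Replace each score $S_i$ by $S_i+\epsilon U_i$, and $S$ by $S+\epsilon U$, where the $U$'s are independent and uniform on $[0,1]$. A superscript $\epsilon$ refers to this atomless problem. Its loss is
\[
L^\epsilon(\theta)=\max_{\eta\in\{-\alpha,1-\alpha\}^n}\sum_i\eta_i\big(S_i+\epsilon U_i-h_\theta(X_i)\big).
\]
So $\Theta_n^\epsilon=\{L^\epsilon\le\min L^\epsilon\}$ is a nonempty polyhedron whose constraint matrix does not depend on $\epsilon$. Since $|L^\epsilon-L^0|\le n\epsilon$, any $\theta\in\Theta_n$ violates these constraints by at most $2n\epsilon$.

Hoffman's bound~\cite{Hoffman} states that the distance to a nonempty polyhedron is at most the largest constraint violation times a constant depending only on the constraint matrix. Hence there are $\theta^\epsilon\in\Theta_n^\epsilon$ with $\theta^\epsilon\to\theta$ as $\epsilon\downarrow0$. Dominated convergence on the event $S\ne h_\theta(X)$ gives
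\[
\Delta^\epsilon_{\theta^\epsilon}(w)=\Delta_\theta(w)+\E\big[w(X)\kappa_\epsilon(X)\ind{S=h_\theta(X)}\big]+o(1),
\]
where $\kappa_\epsilon(x)=\P(h_\theta(x)+\epsilon U>h_{\theta^\epsilon}(x))$. It follows that on every realization, $\err(w)\le\liminf_{l\to\infty}\mc E_n^{1/l}(w)$ for all bounded $w$.

For each $l$, the event that $\mc E_n^{1/l}\le N$ on $\mc V$ has probability at least $1-\delta$. By Fatou's lemma, infinitely many of these events occur with probability at least $1-\delta$, and in that case $\err\le N$ on $\mc V$. \qed

\subsection{Proof of Lemma~\ref{lem:symmetric}}\label{app:symmetric}

Put $r=50$, $T=\sum_ia_i$, $Q=\sum_ia_i^2$, and $T'=T-2rQ$. The hypotheses say that $\|a\|_\infty\le1/(2r)$ and $T\ge5rQ$, so $T'\ge3T/5\ge0$.

We first show by induction that $0<e_{j-1}\le re_j$ for $1\le j\le rT'$. The power sums $p_l=\sum_ia_i^l$ satisfy $|p_l|\le Q(2r)^{2-l}$ for $l\ge2$. The induction hypothesis gives $0<e_{j-l}\le r^{l-1}e_{j-1}$ for $1\le l\le j$. By Newton's identity,
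\[
je_j=\sum_{l=1}^j(-1)^{l-1}p_le_{j-l}\ge e_{j-1}\Big(T-rQ\sum_{l\ge2}2^{2-l}\Big)=T'e_{j-1}\ge\frac jr\,e_{j-1},
\]
which completes the induction.

Now let $j>rT'$. For complex $z$ with $|z|=r$,
\[
\Big|\prod_i(1+a_iz)\Big|^2=\prod_i\big(1+2a_i\operatorname{Re}z+a_i^2r^2\big)\le\exp(2rT+r^2Q).
\]
Here $rT+r^2Q/2\le\frac{11}{10}rT\le\frac{11}6rT'<2j$. Cauchy's estimate for the coefficient of $z^j$ gives $|e_j|\le(e^2/r)^j\le6^{-j}$. \qed

\end{document}
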